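\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\fillrank}{fillrank}

\title{Virtual homology slopes without group determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cooper and Walsh showed that the homology carried by the solid tori in
an equivariant Dehn filling of a regular cover is computed by the
eigenspaces of a symmetrized group-coset matrix. We obtain their
theorem by factoring a pencil of linear maps. We then recover its two
principal applications to one-cusped hyperbolic 3--manifolds, including
the existence of infinitely many virtually Haken fillings, without
representation theory, the Thurston norm or Freedman tubing.
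\end{abstract}

\maketitle

\section{Introduction}

This paper gives short proofs of the main theorem of Cooper and Walsh
\cite{CW} and of the two theorems on hyperbolic manifolds that they
derive from it. The first of these consequences is:

\begin{theorem}\label{haken}
If $Y$ is a hyperbolic 3--manifold bounded by a single torus, then
Dehn filling $Y$ gives a virtually Haken manifold for infinitely many
slopes.
\end{theorem}

Earlier cases are due to Cooper and Long \cite{CL} and to Cooper and
Walsh \cite{CW1}. Agol's solution of the virtual Haken conjecture
\cite{Agol} now gives the conclusion for all but finitely many slopes.
It rests on the work of Kahn--Markovic and Wise, and none of that
theory is used here.

Our 3--manifolds are compact and orientable, and \emph{hyperbolic}
means that the interior is connected and has a complete hyperbolic
metric of finite volume. Homology is rational unless other coefficients
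are shown. Let $Y$ be a connected 3--manifold bounded by a torus $T$,
and let $\pi\colon\tY\to Y$ be a finite regular cover with group $G$.
Write $K$ for the kernel of $H_1(\partial\tY)\to H_1(\tY)$. The curves
lying over a slope $\gamma$ on $T$ span a subspace $V(\gamma)$ of
$H_1(\partial\tY)$, and the \emph{filling rank} of $\gamma$ is
\[
\fillrank(\gamma,\tY)=\dim\bigl(K\cap V(\gamma)\bigr).
\]
A slope of positive filling rank is a \emph{virtual homology slope}.
We let any non-zero class in $H_1(T)$ stand for the slope it
determines. The second consequence is:

\begin{theorem}\label{rank}
If $Y$ is hyperbolic, then $\fillrank(\gamma,\tY)$ is unbounded as
$\tY$ ranges over the finite regular covers of $Y$ and $\gamma$ over
the slopes on $T$.
\end{theorem}

Let $H<G$ be the stabilizer of a component $T_1$ of $\partial\tY$, with
left cosets $g_1H,\dots,g_kH$ and $g_1=1$. The components of
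$\partial\tY$ are then $T_i=g_iT_1$. Put
$\sigma(g)=HgH\cup Hg^{-1}H$ and $S=\{\sigma(g):g\in G\}$. The
\emph{symmetrized group-coset matrix} $M^{\mathrm{sym}}(G,H)$ has the
variable $x_{\sigma(g_i^{-1}g_j)}$ in position $(i,j)$. The main
theorem \cite[Theorem 1.3]{CW} does not assume hyperbolicity.

\begin{theorem}\label{main}
There is a basis $\alpha,\beta$ of $H_1(T;\Z)$ neither member of which
is a virtual homology slope for $\tY$. Every such basis determines a
function $t\colon S\to\Q$ such that the matrix $B$ obtained by putting
$x_s=t(s)$ in $M^{\mathrm{sym}}(G,H)$ satisfies
\[
\fillrank(m\alpha+n\beta,\tY)=\dim\ker(nI-mB)
\]
for all integer pairs $(m,n)\ne(0,0)$. That is, the filling rank is the
dimension of the $(n/m)$--eigenspace of $B$, taken to be zero when
$m=0$.
\end{theorem}

The only earlier proof that we know is the one in \cite{CW}. It builds
a special basis of $K$, reads $B$ from its coefficients, and verifies
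the eigenvalue formula and the invariance of $B$ in coordinates. In
Section~\ref{matrix} we work in the \emph{image} of
$H_1(\partial\tY)$. There $B$ is the quotient of two equivariant linear
maps, so its invariance is automatic and the eigenvalue formula is a
one-line factorization. The matrix is the same as theirs, and our two
uses of the intersection form come from
\cite[Lemmas 3.1 and 3.3]{CW}.

The larger saving is in the applications. Cooper and Walsh find a
multiple eigenvalue for $G=PSL(2,\F_p)$ by decomposing the regular
representation. They then use the Thurston norm to find a surface that
is not a fiber, and pass to a closed surface by \cite[Lemma 7]{CW1},
which depends on Wu's theorem on Freedman tubings of geometrically
finite surfaces \cite[Theorem 5.7]{Wu}. In Section~\ref{line} we write
down the eigenvectors. They have zero coordinates, so they give
surfaces which miss a boundary torus, and then an Euler characteristic
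count produces a closed surface. This count is in
Section~\ref{closed}, together with a proof that the closed surface
survives filling. Theorems \ref{haken} and \ref{rank} are deduced in
Section~\ref{applications}.

\section{Filling rank and the boundary matrix}\label{matrix}

Orient $Y$, and hence $\tY$, and let $\iota$ denote the intersection
form on $T$ or on $\partial\tY$. We need one standard consequence of
Poincar\'e--Lefschetz duality: $K$ has half the dimension of
$H_1(\partial\tY)$, and $\iota$ vanishes on $K$. In particular the
image $L$ of $H_1(\partial\tY)$ in $H_1(\tY)$ has dimension $k$.

For $\gamma\in H_1(T)$ let $\gamma_i\in H_1(T_i)$ be the class with
$\pi_*\gamma_i=\gamma$. For $v\in\Q^k$ put
$v\otimes\gamma=\sum_i v_i\gamma_i$. Each $T_i$ covers $T$ with degree
$|H|$, so
\begin{equation}\label{form}
\iota(u\otimes\gamma,\,v\otimes\delta)
=|H|^{-1}\,(u\cdot v)\,\iota(\gamma,\delta).
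\end{equation}
Let $f_\gamma\colon\Q^k\to L$ send $v$ to the image of
$v\otimes\gamma$. This map depends linearly on $\gamma$, and for
$\gamma\ne0$ its nullity is $\fillrank(\gamma,\tY)$ by definition. It
is equivariant for the permutation action of $G$ on $\Q^k=\Q^{G/H}$,
because $\pi\circ g=\pi$ for $g\in G$.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\iota$ vanishes on $K$, formula \eqref{form} shows that the
kernels of the $f_\gamma$ for distinct slopes are orthogonal in $\Q^k$.
So at most $k$ slopes are virtual homology slopes, and some basis of
$H_1(T;\Z)$ avoids them.

For any such basis $\alpha,\beta$ the map $f_\beta\colon\Q^k\to L$ is
injective, hence an isomorphism. Put $B=-f_\beta^{-1}f_\alpha$. Then
\begin{equation}\label{factor}
f_{m\alpha+n\beta}=f_\beta\circ(nI-mB),
\end{equation}
and taking nullities gives the formula for the filling rank.

The classes $u\otimes\alpha+Bu\otimes\beta$ lie in $K$. Intersecting
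two of them gives $u\cdot Bv=Bu\cdot v$, so $B$ is symmetric. It
commutes with $G$ because $f_\alpha$ and $f_\beta$ do. Its $(xH,yH)$
entry is therefore unchanged when the two cosets are exchanged or are
translated by a common element of $G$. The orbits of pairs of cosets
under these operations are classified by $\sigma(x^{-1}y)$, so the
entry is $t(\sigma(x^{-1}y))$ for a unique function $t\colon S\to\Q$.
\end{proof}

\section{The projective line}\label{line}

For a prime $p$ let $U<PSL(2,\F_p)$ be the subgroup of order $p$
consisting of the matrices
$\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. The
eigenvectors below span the $p$--dimensional representation used in
\cite[Proposition 4.8]{CW}. We reach them by the familiar two-orbit
argument for doubly transitive groups.

\begin{proposition}\label{eigen}
Let $G=PSL(2,\F_p)$, and let $B$ be an endomorphism of $\Q^{G/U}$
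commuting with $G$. Then $B$ has a rational eigenvalue $\lambda$ whose
eigenspace has dimension at least $p$ and contains a non-zero vector
with a zero coordinate.
\end{proposition}

\begin{proof}
Identify $G/U$ with the set of non-zero vectors of $\F_p^2$ up to sign.
For each of the $p+1$ lines $\ell$ through the origin, let $e_\ell$ be
the indicator function of the vectors on $\ell$. The stabilizer of
$\ell$ has two orbits, the vectors on $\ell$ and the vectors off it.
It fixes $e_\ell$, and hence $Be_\ell$, so
\[
Be_\ell=\lambda e_\ell+\kappa\,(1,\dots,1)
\]
for some $\lambda,\kappa\in\Q$. Applying elements of $G$ shows that the
same $\lambda$ and $\kappa$ serve for every line. The differences
$e_\ell-e_{\ell'}$ are therefore $\lambda$--eigenvectors. They span a
space of dimension $p$, and each vanishes on a third line.
\end{proof}

For the next lemma Cooper and Walsh quote Long and Reid \cite{LR}. When
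there is a cusp, reduction modulo $p$ gives it directly.

\begin{lemma}\label{quotient}
If $Y$ is hyperbolic with boundary the torus $T$, then for infinitely
many primes $p$ there is an epimorphism
$\theta\colon\pi_1Y\to PSL(2,\F_p)$ with $\theta(\pi_1T)=U$.
\end{lemma}

\begin{proof}
Place $\pi_1Y$ in $PSL(2,\mathbb C)$ so that the parabolic group
$\pi_1T$ fixes $\infty$ and one of its conjugates fixes $0$. There are
then elements
\[
\pm\begin{pmatrix}1&a\\0&1\end{pmatrix}\in\pi_1T,\qquad
\pm\begin{pmatrix}1&0\\c&1\end{pmatrix}\in\pi_1Y,\qquad ac\ne0.
\]
Let $R$ be the ring generated by $1/(ac)$ and the entries of a finite
set of generators of $\pi_1Y$. By the Nullstellensatz $R$ maps to a
number field. The image lies in $\Z[\xi,1/m]$ for some algebraic
integer $\xi$ and integer $m\ge1$. Like every non-constant integer
polynomial, the minimal polynomial of $\xi$ has a root modulo
infinitely many primes $p$. Each such $p$ not dividing $m$ gives a
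homomorphism $R\to\F_p$ under which $a$ and $c$ stay non-zero. The two
displayed elements then map to generators of $U$ and of its transpose,
and these subgroups generate $PSL(2,\F_p)$. All of $\pi_1T$ maps
into $U$.
\end{proof}

\section{Closed surfaces}\label{closed}

Surfaces in this section are embedded and two-sided, so incompressible
means $\pi_1$--injective. Recall that cutting or gluing along
incompressible surfaces other than spheres preserves irreducibility,
and that the pieces are $\pi_1$--injective in the whole. A hyperbolic
manifold is irreducible, its boundary is incompressible, and its
incompressible tori are boundary parallel.

The idea of the first lemma, that a surface missing a boundary torus
leads to a closed surface in a cyclic cover, is due to Cooper, Long
and Reid \cite{CLR}.

\begin{lemma}\label{cyclic}
Let $N$ be hyperbolic and let $\phi\colon\pi_1N\to\Z$ be an epimorphism
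which vanishes on a boundary torus $T_0$. For all large $n$, the cover
$N_n$ with group $\phi^{-1}(n\Z)$ contains a closed incompressible
surface of genus at least two.
\end{lemma}

\begin{proof}
Represent $\phi$ by a map $N\to S^1$ which is constant on $T_0$. Take
the preimage of a generic point, compress it fully and discard spheres.
This gives an incompressible surface $\Sigma$ dual to $\phi$ and
disjoint from $T_0$. Let $s$ be its number of components.

Cut $N_n$ along one of the $n$ copies of $\Sigma$. Then cut along
compressing discs for the boundary until there are none, say $r$ times.
There result at most $s+1+r$ pieces, of total Euler characteristic
$\chi(\Sigma)+r$. They are irreducible, their boundary components are
$\pi_1$--injective in $N_n$, and the $n$ lifts of $T_0$ are among these
components.

Suppose that no boundary component has genus two or more. Then each
piece is a ball or has Euler characteristic zero. Thus exactly
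$\chi(\Sigma)+r$ pieces are balls, and at most $s+1-\chi(\Sigma)$ are
not. If $n>s+1-\chi(\Sigma)$, some piece $X$ contains two lifts of
$T_0$. Shrink $X$ so that its other boundary tori lie in the interior
of $N_n$. Each of them cuts off a collar of a component of
$\partial N_n$. This collar cannot contain $X$, which meets two
components of $\partial N_n$. So $N_n$ is $X$ with collars attached,
and $\pi_1X\to\pi_1N_n$ is onto. This is impossible, since $\phi$
vanishes on $\pi_1X$ but not on $\pi_1N_n$.
\end{proof}

Write $\Delta$ for the geometric intersection number of slopes. A
sequence of slopes $\omega_j$ on a torus \emph{escapes} if
$\Delta(\omega_j,\delta)\to\infty$ for every fixed slope $\delta$. Given
an escaping sequence on each boundary torus of a manifold $Z$, let
$Z(j)$ be the result of filling every boundary torus along the $j$th
term of its sequence.

The incompressibility in the next lemma is a special case of
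\cite[Theorem 5.3]{Wu}, on which \cite[Lemma 7]{CW1} also relies. Our
surface is embedded, so the standard device of doubling reduces the
lemma to two classical theorems.
\begin{itemize}
\item[(a)] An irreducible 3--manifold whose boundary is a non-empty
union of incompressible tori can be cut along incompressible tori into
Seifert fibered and hyperbolic pieces \cite{JS,Jo,Th2}.
\item[(b)] Filling any set of boundary tori of a hyperbolic manifold
gives a hyperbolic manifold, provided finitely many slopes on each
torus are avoided \cite[Theorem 5.8.2]{Th1}.
\end{itemize}

\begin{lemma}\label{survive}
Let $N$ be hyperbolic, with an escaping sequence on each boundary torus,
and let $F$ be a closed connected incompressible surface of genus at
least two in its interior. For all large $j$, the manifold $N(j)$ is
irreducible and $F$ is incompressible in it.
\end{lemma}

\begin{proof}
Let $Z$ be any connected irreducible 3--manifold whose boundary
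consists of incompressible tori and whose group is not virtually
abelian. We claim that, for any escaping sequences, $Z(j)$ is
irreducible when $j$ is large. We may assume $\partial Z\ne\emptyset$.
Cut $Z$ as in (a), using as few tori as possible. A Seifert piece
meeting $\partial Z$ has a base orbifold of negative Euler
characteristic. Otherwise, not being a solid torus, it would be an
$I$--bundle over the torus or Klein bottle, and by minimality would be
all of $Z$. Filling a boundary torus of this piece along $\omega_j$
extends the fibration and adds $1/\Delta(\omega_j,\text{fiber})$ to the
Euler characteristic of the base, which therefore stays negative for
large $j$. The hyperbolic pieces stay hyperbolic by (b). So all the
filled pieces are irreducible with incompressible boundary, and the
claim follows. In particular $N(j)$ is irreducible for large $j$.

Now let $W$ be a component of $N$ cut along $F$, and let $Z$ be its
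double along the copies of $F$ in $\partial W$. Use mirror image slopes
on the two halves, so that $Z(j)$ is the double of $W(j)$. By the claim
$Z(j)$ is irreducible for large $j$. A properly embedded disc
$D\subset W(j)$ with boundary on a copy of $F$ then doubles to a sphere
bounding a ball $Q$. The reflection of $Z(j)$ preserves this sphere and
has fixed points on both sides of it, so it preserves $Q$. Folding
retracts $Q$ onto $Q\cap W(j)$, which is therefore simply connected and
so is bounded by spheres. The sphere containing $D$ shows that
$\partial D$ bounds a disc in $F$. Hence $F$ has no compressing disc on
either side.
\end{proof}

\section{Applications to hyperbolic 3--manifolds}\label{applications}

Let $Y$ be hyperbolic with boundary $T$, take $p$ and $\theta$ from
Lemma~\ref{quotient}, and let $\tY$ be the cover with fundamental group
$\ker\theta$. Then $G=PSL(2,\F_p)$, and we may choose $T_1$ so that
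$H=U$. Take $\alpha,\beta,B$ from Theorem~\ref{main} and $\lambda$ from
Proposition~\ref{eigen}. Let $\delta\in H_1(T;\Z)$ be a primitive class
proportional to $\alpha+\lambda\beta$.

\begin{proof}[Proof of Theorem \ref{rank}]
By Theorem~\ref{main} and Proposition~\ref{eigen} we have
$\fillrank(\delta,\tY)\ge p$, and $p$ can be arbitrarily large.
\end{proof}

Surfaces of a single slope which miss a boundary torus were used for
certain bundles in \cite{CW1} and by Masters \cite{Ma}.
Proposition~\ref{eigen} supplies one for every hyperbolic $Y$. The use
of coprime degrees to lift slopes follows \cite[Lemma 7]{CW1}.

\begin{proof}[Proof of Theorem \ref{haken}]
Let $v\ne0$ be a $\lambda$--eigenvector of $B$ with a zero coordinate.
By \eqref{factor} the class $v\otimes\delta$ lies in $K$, so it is the
boundary of a class in $H_2(\tY,\partial\tY)$. By \eqref{form},
intersection with that class is a linear map
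$\phi\colon H_1(\tY)\to\Q$ satisfying
\[
\phi(\gamma_i)=c\,v_i\,\iota(\gamma,\delta)
\qquad\text{for all }\gamma\in H_1(T),
\]
with $c\ne0$ a constant. Thus $\phi$ is non-zero, vanishes on every
$\delta_i$, and vanishes on some boundary torus. Rescale it so that
$\phi(\pi_1\tY)=\Z$. By Lemma~\ref{cyclic} there is $n$ prime to $p$
such that the associated $n$--fold cyclic cover $N$ of $\tY$ contains a
closed incompressible surface of genus at least two.

It remains to find an escaping sequence of slopes on $T$ which lift to
$N$. Put $A=H_1(T;\Z)=\pi_1T$. Every $T_i$ is the cover of $T$
corresponding to the index $p$ subgroup $A_0=A\cap\ker\theta$. Let
\[
A_1=A_0\cap(\Z\delta+nA).
\]
Suppose $\gamma=a\delta+n\eta\in A_1$, with $a\in\Z$ and $\eta\in A$.
Since $\gamma$ and $p\eta$ lie in $A_0$, the classes $\gamma_i$ and
$p\eta_i$ are integral. Now $p\,\phi(\gamma_i)=n\,\phi(p\eta_i)$, so
$n$ divides $\phi(\gamma_i)$. Hence every lift to $N$ of a loop on $T$
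representing $\gamma$ is closed.

The group $A/A_1$ is cyclic of order $q=pn$, so $A$ has a basis
$\mu,\nu$ with $A_1=\langle\mu,q\nu\rangle$. The classes
\[
\omega_j=(1+qj^2)\,\mu+qj\,\nu\in A_1,\qquad j\ge1,
\]
are primitive, and they give an escaping sequence of distinct slopes.
Their lifts to each torus of $\partial N$ also escape, since projection
to $T$ multiplies intersection numbers by a fixed degree. Every lift of
$\omega_j$ is closed, so $N\to Y$ extends over the filling tori to a
finite cover $N(j)\to Y(\omega_j)$. By Lemma~\ref{survive}, $N(j)$ is
Haken for all large $j$.
\end{proof}

\subsection{An example}
When $p=3$ each line contains one non-zero vector up to sign, so $\tY$
has four boundary tori. The proof of Proposition~\ref{eigen} gives
$B=\lambda I+\kappa J$, where every entry of $J$ is $1$. If
$\kappa\ne0$, the virtual homology slopes are $\alpha+\lambda\beta$, of
filling rank three, and $\alpha+(\lambda+4\kappa)\beta$, of filling
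rank one. The eigenvector $(1,-1,0,0)$ gives a class $\phi$ vanishing
on two of the four tori. The figure-eight knot exterior has such a
cover, and there the slope of filling rank three is the meridian
\cite[Section 5.1]{CW}.

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an
appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013),
1045--1087.

\bibitem{CL} D. Cooper and D. D. Long, \emph{Virtually Haken
Dehn-filling}, J. Differential Geom. 52 (1999), 173--187.

\bibitem{CLR} D. Cooper, D. D. Long and A. W. Reid, \emph{Essential
closed surfaces in bounded 3-manifolds}, J. Amer. Math. Soc. 10 (1997),
553--563.

\bibitem{CW1} D. Cooper and G. S. Walsh, \emph{Virtually Haken fillings
and semi-bundles}, Geom. Topol. 10 (2006), 2237--2245.

\bibitem{CW} D. Cooper and G. S. Walsh, \emph{Three-manifolds, virtual
homology, and group determinants}, Geom. Topol. 10 (2006), 2247--2269.

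\bibitem{JS} W. Jaco and P. B. Shalen, \emph{Seifert fibered spaces in
3-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no. 220.

\bibitem{Jo} K. Johannson, \emph{Homotopy equivalences of 3-manifolds
with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{LR} D. D. Long and A. W. Reid, \emph{Simple quotients of
hyperbolic 3-manifold groups}, Proc. Amer. Math. Soc. 126 (1998),
877--880.

\bibitem{Ma} J. D. Masters, \emph{Virtually Haken surgeries on
once-punctured torus bundles}, arXiv:math/0506443.

\bibitem{Th1} W. P. Thurston, \emph{The geometry and topology of
three-manifolds}, lecture notes, Princeton University, 1978--1980.

\bibitem{Th2} W. P. Thurston, \emph{Three dimensional manifolds,
Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6
(1982), 357--381.

\bibitem{Wu} Y.-Q. Wu, \emph{Immersed essential surfaces and Dehn
surgery}, Topology 43 (2004), 319--342.

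\end{thebibliography}

\end{document}
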